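\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}
\usepackage{fullpage}
\usepackage[colorlinks, linkcolor=blue, citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\kh}{\widehat{k}}

\begin{document}
\title{Orthogonal polynomials and algebraic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{1}

\begin{abstract}
Let $(P_n)$ be a sequence of orthogonal polynomials satisfying linear differential equations of a fixed order, with polynomial coefficients of bounded degree. Following the work of Hahn and Magnus, one expects that the least possible order is two or four and that the sequence is Laguerre--Hahn, that is, its Stieltjes function solves a Riccati equation. We show that both expectations are false: there are positive measures on $[-2,2]$ for which the least order is six. We then prove a characterization of the Laguerre--Hahn class that is valid for equations of every order, linear or not. A sequence is Laguerre--Hahn if and only if a) all the $P_n$ satisfy one algebraic differential equation, and b) the polynomial relations that eventually hold among consecutive recurrence coefficients all hold from a common index on. We also show that the Stieltjes function of a stationary random Jacobi matrix almost surely either solves a Riccati equation or is differentially transcendental.
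\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $(P_n)_{n\geq 0}$ be the monic orthogonal polynomials of a linear functional $\ell$ on $\C[x]$ with $\ell(1)=1$. Equivalently, $P_{-1}=0$, $P_0=1$ and
\begin{equation}\label{recurrence}
P_{n+1}=(x-b_n)P_n-a_nP_{n-1}\qquad (n\geq 0),
\end{equation}
where $a_n,b_n\in\C$ and $a_n\neq 0$. We set $a_0=1$. The \emph{Stieltjes function} of the sequence is the formal series $S=\sum_{j\geq 0}\ell(x^j)x^{-j-1}$. The sequence is called \emph{Laguerre--Hahn} if
\begin{equation}\label{riccati}
AS'=BS^2+CS+D
\end{equation}
for some $A,B,C,D\in \C[x]$ with $A\neq 0$, and \emph{semiclassical} if one can take $B=0$. This article is about the extent to which differential equations for the polynomials force a Riccati equation for $S$.

Suppose that there are integers $N$ and $h$ such that each $P_n$ solves a nonzero equation
\begin{equation}\label{linear}
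A_{N,n}(x)y^{(N)}+\cdots+A_{1,n}(x)y'+A_{0,n}(x)y=0,\qquad A_{i,n}\in\C[x],\quad \deg A_{i,n}\leq h.
\end{equation}
We call the least such $N$ the \emph{minimal order} of the sequence. The classical polynomials of Bochner's theorem \cite{Boc29} satisfy equations of order two, and the general case $N=2$ leads to the semiclassical polynomials \cite{Hah78}. Every Laguerre--Hahn sequence has minimal order at most four \cite{Mag84}. Explicit equations of order four and higher for these sequences are derived in the recent papers \cite{KMR26,KR26}.

There are two statements in the converse direction. The first goes back to Hahn \cite{Hah78,Hah83}, and is usually quoted as saying that the minimal order can only be two or four. The second is the conjecture, originating in the work of Magnus \cite{Mag84}, that equations of order four occur only for Laguerre--Hahn sequences. It is recorded as open in \cite{KMR26,KR26}. Together they would give a positive answer to the following question.

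\smallskip
\emph{Is every sequence of orthogonal polynomials that satisfies equations \eqref{linear}, of some order $N$, a Laguerre--Hahn sequence?}

\subsection{Main results} Our first theorem answers this question in the negative. It also shows that the restriction to the orders two and four is false when, as above, nothing is assumed about the dependence of the coefficients on $n$.

\begin{theorem}\label{order-six}
Let $\theta$ be an irrational real number and let $(P_n)$ be the monic orthogonal polynomials of the positive measure
$$\mu_\theta=\sum_{j\geq 1}\frac{\sin^2(\pi j\theta)}{j^2}\,\delta_{2\cos(\pi j\theta)}.$$
\begin{enumerate}[(a)]
\item Each $P_n$ satisfies an equation \eqref{linear} with $N=6$, $A_{6,n}=(x^2-4)^3$ and $\deg A_{i,n}\leq i$.
\item For every $h$, the integers $n$ for which $P_n$ satisfies a nonzero equation \eqref{linear} with $N\leq 5$ form a set of density zero.
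\item The sequence $(P_n)$ has minimal order six and is not Laguerre--Hahn.
\end{enumerate}
\end{theorem}

Our second theorem identifies the missing hypothesis, and shows that under it even the linearity of the equations is irrelevant. A sequence $(Y_n)$ of elements, or of pairs of elements, of a differential field extension of $\C(x)$ is \emph{coherent} if each $Y_n$ is a zero of a nonzero differential polynomial over $\C[x]$ whose order, total degree and degree in $x$ are bounded independently of $n$. It amounts to the same to ask for one differential polynomial vanishing at every $Y_n$ (Lemma \ref{wronskian}). The term is due to Boshernitzan and Rubel \cite{BR86}.

We say that the recurrence \eqref{recurrence} is \emph{stable} if there is an index $n_0$ with the following property. For every $L\geq0$ and every complex polynomial $R$ in $2L+2$ variables, if
\begin{equation}\label{relation}
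R(a_n,b_n,a_{n+1},b_{n+1},\dots,a_{n+L},b_{n+L})=0
\end{equation}
for all sufficiently large $n$, then \eqref{relation} holds for all $n\geq n_0$. Finally, let $S_n$ be the Stieltjes function of the $n$th associated polynomials, so that
\begin{equation}\label{tails}
S_0=S,\qquad S_n=\frac{1}{x-b_n-a_{n+1}S_{n+1}}.
\end{equation}

\begin{theorem}\label{characterization}
For any sequence $(P_n)$ of orthogonal polynomials, the following are equivalent.
\begin{enumerate}[(a)]
\item The sequence $(P_n)$ is Laguerre--Hahn.
\item The recurrence is stable and $(P_n)$ is coherent.
\item The recurrence is stable and $(S_n)$ is coherent.
\item The recurrence is stable and has a nonzero solution $(v_n)_{n\geq -1}$, in some differential field extension of $\C(x)$, such that the pairs $(v_n,v_{n-1})$ are coherent.
\end{enumerate}
\end{theorem}

Stability is a mild condition. It holds vacuously if the coefficients eventually satisfy no nontrivial relation \eqref{relation}. By Lemma \ref{stable-examples}, it also holds if they are almost periodic, if they are rational functions of $n$ and finitely many powers $q^n$, or if they are given by real algebraic, exponential and logarithmic expressions in $n$. For all such sequences, an algebraic differential equation of any order for the $P_n$ implies linear equations of order at most four. In particular, the question above has a positive answer for stable recurrences. Theorem \ref{order-six} shows that stability cannot be removed from (b) or (d).

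Some of the ideas we use have appeared before. Magnus \cite[Section 5]{Mag95} found that a measure with masses $(j-1/2)^{-2}$ on a dense set of cosines has orthogonal polynomials that are explicit combinations of Chebyshev polynomials; see also \cite{Zhe09} for the version on the unit circle. The measure $\mu_\theta$ is a variant of his, and we claim no novelty for the phenomenon in Lemma \ref{three-terms}. What Theorem \ref{order-six} adds is the determination of the minimal order. The proof of Theorem \ref{characterization} studies the Lie algebra that annihilates a space of differential relations. The last step, in which a subalgebra projecting onto $\slt$ produces a connection, is the argument behind Cassidy's description of the Zariski dense differential algebraic subgroups of $\mathrm{SL}_2$ \cite{Cas72}. That description was applied to difference equations by Hardouin and Singer \cite{HS08}. Our coefficients need not lie in a difference field, and we use degree estimates at $x=\infty$ in place of a Galois group.

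\subsection{Applications to Jacobi matrices}
A series is \emph{differentially transcendental} if it is not a zero of any nonzero differential polynomial over $\C(x)$. For stationary coefficients, our method needs only an equation for $S$ itself.

\begin{theorem}\label{stationary}
Let $(a_{n+1},b_n)_{n\geq 0}$ be a stationary random sequence with values in $\C^*\times\C$. Then, almost surely, $S$ either satisfies a Riccati equation \eqref{riccati} or is differentially transcendental.
\end{theorem}

For instance, the half-line Weyl function of the almost Mathieu operator, with irrational frequency and nonzero coupling, is differentially transcendental for almost every phase (Example \ref{mathieu}).

\section{Preliminaries}

We put $k=\C(x)$, $\kh=\C((1/x))$ and $\mathcal O=\C[[1/x]]$, all with the derivation $d/dx$. The basic facts on orthogonal polynomials that we use can be found in \cite{Chi78}.

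\subsection*{Degrees} The degree of an element of $\kh$ is the largest exponent of $x$ occurring in it. The degree of a vector or a matrix is the largest degree of an entry. A matrix in $\GL_m(\mathcal O)$ preserves the degree of vectors. A vector over $\C[x]$ is \emph{primitive} if its entries have no common zero. A matrix in $\GL_m(\C[x])$ takes primitive vectors to primitive vectors. Every line in $k^m$ is spanned by a primitive vector, and this vector has the least degree among the nonzero polynomial vectors on the line.

A subspace of $k^m$ has \emph{degree at most $h$} if it has a basis of polynomial vectors of degree at most $h$. We shall often use the following consequence of Cramer's rule. If a sequence of matrices of fixed size has polynomial entries of bounded degree, then their kernels and images have bounded degree. The same rule gives an approximate version.

\begin{lemma}\label{near-kernel}
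Let $N$ be a matrix with $m$ columns whose entries are polynomials of degree at most $h$. For every $X\in\kh^m$ there is an $X^*\in \kh^m$ with $NX^*=0$ and $\deg(X-X^*)\leq \deg(NX)+mh$.
\end{lemma}
\begin{proof}
We may assume that $N\neq0$. Choose an invertible square submatrix of maximal size. There is a unique vector $Z$, supported on the chosen columns, such that $NZ$ and $NX$ agree in the chosen rows. These rows span the row space, so $NZ=NX$. The determinant of the submatrix is a nonzero polynomial and therefore has degree at least $0$. Cramer's rule gives $\deg Z\leq \deg(NX)+mh$. Take $X^*=X-Z$.
\end{proof}

\subsection*{Transfer matrices} Define
$$T_0=I,\qquad T_{n+1}=\begin{pmatrix}x-b_n&-a_n\\1&0\end{pmatrix}T_n,\qquad \Theta=\begin{pmatrix}1&S\\0&1\end{pmatrix},\qquad \Delta=\begin{pmatrix}x&0\\0&x^{-1}\end{pmatrix}.$$
The determinant of $T_n$ is a nonzero constant, so $T_n\in\GL_2(\C[x])$. Any solution $(v_n)$ of \eqref{recurrence} satisfies $(v_n,v_{n-1})^T=T_n(v_0,v_{-1})^T$.

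\begin{lemma}\label{factorization}
For every $n$ we have $T_n=K_n\Delta^n\Theta^{-1}$ with $K_n\in\GL_2(\mathcal O)$.
\end{lemma}
\begin{proof}
Put $Q_{-1}=1$ and $Q_n=\sum_{j\geq0}\ell(x^jP_n)x^{-j-1}$. Then $Q_0=S$ and $(Q_n)$ solves \eqref{recurrence}. By orthogonality, $\deg Q_n=-n-1$. Hence
$$K_n:=T_n\Theta\Delta^{-n}=\begin{pmatrix}x^{-n}P_n&x^nQ_n\\x^{-n}P_{n-1}&x^nQ_{n-1}\end{pmatrix}$$
has entries in $\mathcal O$ and reduces modulo $1/x$ to an invertible diagonal matrix.
\end{proof}

In this notation $S_n=Q_n/(a_nQ_{n-1})$. For $g\in\GL_2(\kh)$ and a $2\times2$ matrix $M$, write $g[M]=gMg^{-1}+g'g^{-1}$. This is a group action. For a traceless matrix $M=(M_{ij})$, direct computation gives
\begin{equation}\label{corner}
(\Theta^{-1}M\Theta)_{12}=M_{12}+2M_{11}S-M_{21}S^2,\qquad (\Theta^{-1}[M])_{12}=(\Theta^{-1}M\Theta)_{12}-S'.
\end{equation}

\subsection*{Coherence and stability} We end the section with two lemmas on the hypotheses of Theorem \ref{characterization}.

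\begin{lemma}[cf.\ \cite{BR86}]\label{wronskian}
All the terms of a coherent sequence are zeros of one nonzero differential polynomial over $\C[x]$.
\end{lemma}
\begin{proof}
There are finitely many distinct monomials in $x$, the differential indeterminates and their derivatives, whose values at $Y_n$ are linearly dependent over $\C$ for every $n$. Their Wronskian vanishes at each $Y_n$. The monomials themselves are linearly independent over $\C$, which is the field of constants of the field of differential rational functions over $k$. So their Wronskian is not zero.
\end{proof}

\begin{lemma}\label{stable-examples}
The recurrence is stable in each of the following cases.
\begin{enumerate}[(i)]
\item There are integers $m_i\to\infty$ with $(a_{n+m_i},b_{n+m_i})\to(a_n,b_n)$ for every $n\geq1$.
\item For all large $n$ we have $a_n=f(n)$ and $b_n=g(n)$, where $f$ and $g$ are real analytic on a half-line and definable in an o-minimal expansion of the real field.
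\item There are points $p_n\in\C^m$, $n\geq n_1$, with the following property. For every $i\geq0$, the numbers $a_{n+i}$ and $b_{n+i}$ are the values at $p_n$ of rational functions that depend only on $i$, and whose denominators vanish at none of the $p_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that \eqref{relation} holds for all large $n$. In case (i) it holds for all $n\geq1$ by continuity. In case (ii), the function $R(f(s),g(s),\dots,f(s+L),g(s+L))$ is definable and has infinitely many zeros. It therefore vanishes on an interval, and so on the whole half-line.

In case (iii), the Zariski closures of the sets $\{p_n: n\geq j\}$ decrease with $j$. Hence they equal a fixed closed set $V$ for all $j\geq n_0$, where $n_0$ does not depend on $R$. The left side of \eqref{relation} has the form $f(p_n)/g(p_n)$, with polynomials $f,g$ and $g(p_n)\neq0$. Then $f$ vanishes on $V$, and \eqref{relation} holds for $n\geq n_0$.
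\end{proof}

\section{Laguerre--Hahn sequences}

Here we prove the properties of Laguerre--Hahn sequences that are needed later. The first proposition is known \cite{Mag84,KMR26}, and we include its short proof.

\begin{proposition}\label{order-four}
A Laguerre--Hahn sequence satisfies equations \eqref{linear} with $N=4$.
\end{proposition}
\begin{proof}
By \eqref{riccati} and \eqref{corner}, there is an $M\in\slt(k)$ such that $AM$ is polynomial and $\Theta^{-1}[M]$ is lower triangular. The matrices $\Delta^n[\Theta^{-1}[M]]$ then have bounded degree. By Lemma \ref{factorization}, so do the matrices $M_n=T_n[M]$. Thus $AM_n$ is a polynomial matrix of bounded degree.

We have $T_n'=M_nT_n-T_nM$, and $P_n$ is an entry of $T_n$. So for $0\leq i\leq4$, the polynomial $A^iP_n^{(i)}$ is a linear combination of the four entries of $T_n$, with polynomial coefficients of bounded degree. The five coefficient vectors lie in $k^4$, and so satisfy a nontrivial linear relation of bounded degree.
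\end{proof}

\begin{proposition}\label{LH-stable}
For a Laguerre--Hahn sequence, $(S_n)$ is coherent and the recurrence is stable.
\end{proposition}
\begin{proof}
Substituting \eqref{tails} in \eqref{riccati} repeatedly, we obtain the familiar equations
\begin{equation}\label{riccati-n}
AS_n'=B_nS_n^2+C_nS_n+D_n,
\end{equation}
where $(B_0,C_0,D_0)=(B,C,D)$ and
\begin{gather*}
B_{n+1}=a_{n+1}D_n,\qquad C_{n+1}=-C_n-2(x-b_n)D_n,\\
a_{n+1}D_{n+1}=A+B_n+(x-b_n)C_n+(x-b_n)^2D_n.
\end{gather*}
Let $e_n=\max(\deg A-2,\deg B_n-2,\deg C_n-1)$, so that $e_n\geq-2$. Since $S_n=x^{-1}+\cdots$, equation \eqref{riccati-n} gives $\deg D_n\leq e_n$. It follows that $\deg B_{n+1}\leq e_n$ and $e_{n+1}\leq e_n$. In particular $(S_n)$ is coherent. Moreover, there is an $e$ such that $e_n=e$ and $\deg B_n\leq e$ for all large $n$.

Let $\alpha$, $\gamma_n$ and $\delta_n$ be the coefficients of $x^{e+2}$ in $A$, of $x^{e+1}$ in $C_n$ and of $x^e$ in $D_n$. For large $n$ we have $(\alpha,\gamma_n)\neq(0,0)$, because $e_n=e$. The coefficient of $x^e$ in \eqref{riccati-n} gives $-\alpha=\gamma_n+\delta_n$, and hence
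$$\gamma_{n+1}=-\gamma_n-2\delta_n=\gamma_n+2\alpha.$$
So we can choose $n_1$ such that, for $n\geq n_1$, all of the above holds and $\gamma_n+j\alpha\neq0$ for every $j\geq1$.

Let $p_n$ be the vector of coefficients of $B_n,C_n,D_n$, and write $S_n=\sum_{j\geq1}c_{n,j}x^{-j}$. The coefficient of $x^{e+1-j}$ in \eqref{riccati-n} expresses $(\gamma_n+j\alpha)c_{n,j}$ as a polynomial, independent of $n$, in $p_n$ and $c_{n,1},\dots,c_{n,j-1}$. Thus $c_{n,j}$ is a fixed rational function of $p_n$ whose denominator is nonzero for $n\geq n_1$. The $c_{n,j}$ are the moments for the $n$th associated polynomials. Hence $b_n,a_{n+1},b_{n+1},\dots$ are fixed rational functions of them, and the denominators are products of Hankel determinants, which are nonzero. Lemma \ref{stable-examples}(iii) now applies to the points $p_{n-1}$.
\end{proof}

\section{Orthogonal polynomials of minimal order six}

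We now prove Theorem \ref{order-six}. Let $u_m$ be the Chebyshev polynomial defined by
$$u_m(\lambda+\lambda^{-1})=\frac{\lambda^m-\lambda^{-m}}{\lambda-\lambda^{-1}}.$$
Then $u_0=0$, and $u_m$ is monic of degree $m-1$ for $m\geq1$. For $m\geq 1$, write
$$m\theta\equiv\varepsilon_ms_m \pmod 2,\qquad \varepsilon_m=\pm1,\quad 0<s_m<1,$$
and put $\varepsilon_0=1$. Since $\theta$ is irrational, the $s_m$ are distinct and equidistributed in $[0,1]$.

Given $m\geq1$, let $s^-<s_m<s^+$ be the two neighbours of $s_m$ in the set $\{0,1,s_1,\dots,s_{m-1}\}$. Define $p=p(m)$ and $q=q(m)$ by $s^-=s_p$ and $s^+=s_q$, with the convention that $p=0$ if $s^-=0$ and $q=0$ if $s^+=1$. Let $\kappa\in(0,1)$ be given by $s_m=(1-\kappa)s^-+\kappa s^+$.

\begin{lemma}[cf.\ {\cite[Section 5]{Mag95}}]\label{three-terms}
The monic orthogonal polynomials of $\mu_\theta$ are given by
$$\varepsilon_mP_{m-1}=\varepsilon_mu_m-(1-\kappa)\varepsilon_pu_p-\kappa\varepsilon_qu_q.$$
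\end{lemma}
\begin{proof}
We use the orthogonalization that underlies L\'evy's construction of Brownian motion. For $s,s^*\in[0,1]$ there is the Fourier expansion
$$\Gamma(s,s^*):=\sum_{j\geq1}\frac{\sin(\pi js)\sin(\pi js^*)}{j^2}=\frac{\pi^2}{2}\bigl(\min(s,s^*)-ss^*\bigr).$$
For $i\geq1$ we have $\sin(\pi j\theta)\,\varepsilon_iu_i(2\cos(\pi j\theta))=\sin(\pi js_i)$. Therefore
$$\int(\varepsilon_iu_i)(\varepsilon_lu_l)\,d\mu_\theta=\Gamma(s_i,s_l)\qquad(i,l\geq1).$$
Also $\Gamma(0,s_l)=\Gamma(1,s_l)=0$. So, for $1\leq l<m$, the inner product of $\varepsilon_lu_l$ with the right side of the asserted formula is
$$\Gamma(s_m,s_l)-(1-\kappa)\Gamma(s^-,s_l)-\kappa\Gamma(s^+,s_l).$$
This is zero, because $s_l\notin(s^-,s^+)$ and hence $\Gamma(\cdot,s_l)$ is affine on $[s^-,s^+]$. The polynomials $u_1,\dots,u_{m-1}$ span the polynomials of degree less than $m-1$. Since $p,q<m$, the right side has leading term $\varepsilon_mx^{m-1}$, and the lemma follows.
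\end{proof}

Put $g(m)=\min(m-p,\,m-q,\,|p-q|,\,2p,\,2q)$. This is the least distance between two of the six numbers $\pm m,\pm p,\pm q$.

\begin{lemma}\label{lower-bound}
If $g(m)>2h+20$, then no nonzero linear differential operator of order at most five, with polynomial coefficients of degree at most $h$, annihilates $P_{m-1}$.
\end{lemma}
\begin{proof}
Put $x=\lambda+\lambda^{-1}$, $\sigma=\lambda-\lambda^{-1}$ and $\vartheta=\lambda\,d/d\lambda$. Then $\vartheta\sigma=x$ and $\partial:=d/dx=\sigma^{-1}\vartheta$. For every integer $\nu$ we have $\partial^i(\lambda^\nu/\sigma)=\lambda^\nu\sigma^{-2i-1}R_i(\lambda,\nu)$, where
$$R_0=1,\qquad R_{i+1}=\sigma(\nu R_i+\vartheta R_i)-(2i+1)xR_i.$$
Thus $R_i$ is a Laurent polynomial in $\lambda$ with exponents in $[-i,i]$, and a polynomial in $\nu$ of degree exactly $i$.

Let $\mathcal L=\sum_{i\leq5}A_i\partial^i$ be nonzero, with $\deg A_i\leq h$. Then
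$$\sigma^{11}\mathcal L(\lambda^\nu/\sigma)=\lambda^\nu R(\lambda,\nu),\qquad R=\sum_{i\leq5}A_i\sigma^{10-2i}R_i.$$
The exponents of $\lambda$ in $R$ lie in $[-h-10,h+10]$, and $R$ is a nonzero polynomial in $\nu$ of degree at most five.

By Lemma \ref{three-terms}, $P_{m-1}=\sum c_\nu\lambda^\nu/\sigma$, where $\nu$ runs over the six distinct integers $\pm m,\pm p,\pm q$ and every $c_\nu$ is nonzero. If $\mathcal L(P_{m-1})=0$, then $\sum c_\nu\lambda^\nu R(\lambda,\nu)=0$. As $g(m)>2h+20$, no power of $\lambda$ occurs in two of the summands. Hence $R(\lambda,\nu)=0$ for six values of $\nu$, which is impossible.
\end{proof}

\begin{lemma}\label{density}
For every positive integer $G$, the set $\{m: g(m)\leq G\}$ has density zero.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the finite set of $s\in[0,1]$ such that $2s\equiv j\theta\pmod 2$ for some integer $j$ with $|j|\leq 2G$. It contains $0$, $1$ and $s_1,\dots,s_G$. By equidistribution, it is enough to show that the distance from $s_m$ to $\Sigma$ tends to zero as $m\to\infty$ with $g(m)\leq G$.

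If this fails, then $s_m\to s\notin\Sigma$ along a sequence of such $m$. The points $s_l$ are dense, so $s^-$ and $s^+$ also tend to $s$. Consequently, for large $m$ in the sequence, the indices $m,p,q$ are distinct and greater than $G$. Since $g(m)\leq G$, two of them, say $i$ and $l$, satisfy $0<|i-l|\leq G$. Passing to a subsequence, we may assume that $j=i-l$ and the signs $\varepsilon_i,\varepsilon_l$ are constant. Taking the limit in $j\theta\equiv\varepsilon_is_i-\varepsilon_ls_l$, we get
$$j\theta\equiv(\varepsilon_i-\varepsilon_l)s\pmod 2.$$
If the signs agree, then $\theta$ is rational. If they differ, then $s\in\Sigma$. Both are contradictions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order-six}]
Let $\mathcal D=(x^2-4)\partial^2+3x\partial+1$. In the notation of Lemma \ref{lower-bound}, $\vartheta^2(\sigma y)=\sigma\,\mathcal Dy$. Hence $\mathcal Du_l=l^2u_l$ for all $l\geq0$, and Lemma \ref{three-terms} gives
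$$(\mathcal D-m^2)(\mathcal D-p^2)(\mathcal D-q^2)P_{m-1}=0.$$
Operators in which the coefficient of $\partial^i$ has degree at most $i$ are closed under composition. This proves (a). Part (b) follows from Lemmas \ref{lower-bound} and \ref{density}, with $G=2h+20$. By (a) and (b) the minimal order is six, and by Proposition \ref{order-four} the sequence is not Laguerre--Hahn.
\end{proof}

\begin{remark}
We do not know whether a minimal order greater than six can occur. By Theorem \ref{characterization}, the recurrence of such a sequence could not be stable. Our results also make no assertion about equations of order at most five when the recurrence is not stable.
\end{remark}

\section{Differential relations of bounded degree}

The aim of this section is Theorem \ref{characterization}. Its main step, Proposition \ref{key}, says that a space of differential relations whose degree stays bounded along the recurrence forces a Riccati equation. No assumption on the coefficients is needed for this step.

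Fix integers $\rho,d\geq1$. Let $W$ be the finite dimensional $k$-vector space of differential polynomials in $Y=(y_1,y_2)^T$ of order at most $\rho$ and total degree at most $d$. Degrees in $x$ of elements of $W$ and of its exterior powers are computed in the bases given by monomials.

For a ring $E$, write $E_\rho=E[t]/(t^{\rho+1})$. For a vector or matrix $f$ over a differential ring $E$, define its jet by
$$j(f)=\sum_{i=0}^\rho f^{(i)}\frac{t^i}{i!}.$$
By the Leibniz rule, $j$ is multiplicative. Through $Y\mapsto j(Y)$, we regard $W$ as the space of polynomial functions of degree at most $d$ on the $k$-vector space $k_\rho^2$. Then $\GL_2(k_\rho)$ acts $k$-linearly on $W$ by $(\gamma\cdot F)(z)=F(\gamma^{-1}z)$, and the $k$-Lie algebra $\mathfrak g=\slt(k_\rho)$ acts by the corresponding vector fields. These actions extend to exterior powers and to larger fields of scalars. Note that $j(T_n)\cdot F$ is the differential polynomial $F(T_n^{-1}Y)$.

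\begin{proposition}\label{key}
Let $U\subseteq W$ be a nonzero subspace. Suppose that the elements of $U$ have a common zero $Y_0\neq0$ with coordinates in a differential field extension $E$ of $k$. Suppose also that $j(T_n)\cdot U$ has bounded degree on an infinite set of integers $n$. Then $S$ satisfies a Riccati equation \eqref{riccati}.
\end{proposition}

We keep these hypotheses in the next two lemmas. Let $r=\dim U$, and let $\omega$ be a primitive vector spanning the line $\bigwedge^rU\subseteq\bigwedge^rW$. Put
$$\omega_n=j(T_n)\cdot\omega,\qquad \mathfrak h=\{X\in\mathfrak g: X\cdot\omega=0\},\qquad \mathfrak h_n=j(T_n)\,\mathfrak h\,j(T_n)^{-1}.$$
Thus $\mathfrak h_n$ is the annihilator of $\omega_n$, and it is a Lie subalgebra of $\mathfrak g$. Let $\pi:\mathfrak g\to\slt(k)$ be reduction modulo $t$.

\begin{lemma}\label{not-too-small}
The subspaces $\mathfrak h_n$, $n\geq0$, have bounded degree, and $\pi(\mathfrak h)\neq0$.
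\end{lemma}
\begin{proof}
Both $j(T_n)$ and its inverse have polynomial entries, so $\omega_n$ is primitive. Hence $\deg\omega_n\geq0$ for all $n$. By hypothesis, $\deg\omega_n$ is bounded on an infinite set.

We have $j(x^{\pm n})=x^{\pm n}(1+t/x)^{\pm n}$. So Lemma \ref{factorization} gives
$$j(T_n)=\widetilde K_n\,\Delta^n\,j(\Theta)^{-1},\qquad \widetilde K_n=j(K_n)\diag\bigl((1+t/x)^n,(1+t/x)^{-n}\bigr)\in\GL_2(\mathcal O_\rho).$$
Here $\Delta^n$ is regarded as an element of $\GL_2(\kh_\rho)$ that does not involve $t$. The monomial basis of $\bigwedge^rW$ consists of weight vectors for the torus of matrices $\diag(c,c^{-1})$. Write
$$j(\Theta)^{-1}\cdot\omega=\sum_{w\in\mathbb Z}\eta_w,$$
where $\diag(c,c^{-1})$ multiplies $\eta_w$ by $c^w$. The action of $\widetilde K_n$ preserves degrees, and therefore
$$\omega_n=\widetilde K_n\cdot\sum_wx^{wn}\eta_w,\qquad \deg\omega_n=\max_w\,(wn+\deg\eta_w).$$
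Boundedness on an infinite set forces $\eta_w=0$ for all $w>0$. Then $\deg\omega_n$ is bounded for all $n$. The linear map $X\mapsto X\cdot\omega_n$ thus has a polynomial matrix of bounded degree, and so its kernel $\mathfrak h_n$ has bounded degree.

Let $H=\diag(1,-1)$ and $X_n=\widetilde K_nH\widetilde K_n^{-1}\in\mathfrak g\otimes_k\kh$. Since $H\cdot\eta_w=w\eta_w$,
$$X_n\cdot\omega_n=\widetilde K_n\cdot\sum_{w<0}w\,x^{wn}\eta_w.$$
The degree of this vector tends to $-\infty$. By Lemma \ref{near-kernel}, for large $n$ there is an $X_n^*\in\mathfrak h_n\otimes_k\kh$ with $\deg(X_n-X_n^*)<0$. The matrix $\pi(X_n)=K_nHK_n^{-1}$ has degree $0$, so $\pi(X_n^*)\neq0$. Hence $\pi(\mathfrak h_n)=T_n\pi(\mathfrak h)T_n^{-1}$ is nonzero.
\end{proof}

\begin{lemma}\label{not-too-large}
If $\pi(\mathfrak h)=\slt(k)$, then there is an $M\in\slt(k)$ such that the image of $\mathfrak h$ modulo $t^2$ is $\{Z+t[M,Z]: Z\in\slt(k)\}$.
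\end{lemma}
\begin{proof}
We first show that $\mathfrak h\neq\mathfrak g$. Assume otherwise. Applying $X\in\mathfrak g$ to the relation $F\wedge\omega=0$, for $F\in U$, shows that $X\cdot F\in U$. So $U\otimes_kE$ is stable under $\slt(E_\rho)$. All its elements vanish at the point $z_0=j(Y_0)\in E_\rho^2$. One coordinate of $z_0$ is a unit of $E_\rho$, and hence $\slt(E_\rho)z_0=E_\rho^2$. In other words, our vector fields span the tangent space at $z_0$. Therefore, if a nonzero polynomial vanishes at $z_0$ to order exactly $m\geq1$, one of these vector fields takes it to a polynomial vanishing to order exactly $m-1$. Repeating this, we find an element of $U\otimes_kE$ that does not vanish at $z_0$. This is a contradiction.

Let $\mathfrak i$ be the set of $Z\in\slt(k)$ such that $\mathfrak h$ contains an element congruent to $tZ$ modulo $t^2$. As $\pi(\mathfrak h)=\slt(k)$, this is an ideal of the simple Lie algebra $\slt(k)$. Suppose that $\mathfrak i=\slt(k)$. Taking brackets and using $[\slt,\slt]=\slt$, we see by induction that $\mathfrak h$ contains an element congruent to $t^iZ$ modulo $t^{i+1}$, for all $Z$ and all $0\leq i\leq\rho$. Then $\mathfrak h=\mathfrak g$, which we have excluded.

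Hence $\mathfrak i=0$, and the image of $\mathfrak h$ modulo $t^2$ is $\{Z+t\varphi(Z)\}$ for a $k$-linear map $\varphi:\slt(k)\to\slt(k)$. This image is closed under brackets, so $\varphi$ is a derivation of $\slt(k)$. Every $k$-linear derivation of $\slt(k)$ is inner.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By Lemma \ref{not-too-small}, the space $\pi(\mathfrak h)$ is nonzero and the spaces $T_n\pi(\mathfrak h)T_n^{-1}=\pi(\mathfrak h_n)$ have bounded degree.

Suppose that $\pi(\mathfrak h)$ has dimension one or two. Then either it or its orthogonal complement for the trace form is a line. Let $Z$ be a primitive traceless matrix spanning this line. The matrices $T_nZT_n^{-1}$ are primitive and span lines of bounded degree, so they have bounded degree. By Lemma \ref{factorization}, the same holds for $\Delta^n(\Theta^{-1}Z\Theta)\Delta^{-n}$. The upper right entry of this matrix is $x^{2n}(\Theta^{-1}Z\Theta)_{12}$, and so it must vanish. By \eqref{corner},
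$$Z_{12}+2Z_{11}S-Z_{21}S^2=0.$$
Thus $S$ is algebraic of degree at most two over $k$. Then $S'\in k(S)=k+kS$, which is an equation of the form \eqref{riccati}.

Suppose now that $\pi(\mathfrak h)=\slt(k)$, and let $M$ be as in Lemma \ref{not-too-large}. For $g\in\GL_2(k)$ we have
$$j(g)\bigl(Z+t[M,Z]\bigr)j(g)^{-1}\equiv gZg^{-1}+t\bigl[\,gMg^{-1}+g'g^{-1},\,gZg^{-1}\bigr]\pmod{t^2}.$$
The matrix $M_n=T_n[M]$ is traceless, since $\det T_n$ is constant. It is therefore the unique element of $\slt(k)$ with $[M_n,X_0]=X_1$ for all $X_0+tX_1+\cdots\in\mathfrak h_n$. The spaces $\mathfrak h_n$ have bounded degree, so Cramer's rule bounds $\deg M_n$ from above. As $K_n\in\GL_2(\mathcal O)$, the degree of
$$K_n^{-1}[M_n]=\Delta^n[\Theta^{-1}[M]]$$
is also bounded from above. The upper right entry of this matrix is $x^{2n}(\Theta^{-1}[M])_{12}$, and so it must vanish. By \eqref{corner}, $S'=M_{12}+2M_{11}S-M_{21}S^2$.
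\end{proof}

\begin{proof}[Proof of Theorem \ref{characterization}]
By Propositions \ref{order-four} and \ref{LH-stable}, (a) implies (b) and (c). Taking $v_n=P_n$ shows that (b) implies (d). If (c) holds, substitute $y_1/(a_ny_2)$ for the indeterminate in an equation of $S_n$, and clear denominators. This gives a nonzero equation of bounded order and degrees for $(Q_n,Q_{n-1})$. So (c) implies (d).

Assume (d), and put $Y_0=(v_0,v_{-1})^T\neq0$. By Lemma \ref{wronskian}, there is a nonzero differential polynomial $F$ over $\C[x]$ with $F(T_nY_0)=0$ for all $n$. Choose $\rho$ and $d$ such that $F\in W$, and put $F_n(Y)=F(T_nY)$. Each $F_n$ is a nonzero element of $W$ that vanishes at $Y_0$.

The subspaces $\operatorname{span}_k\{F_n:n\geq m\}$ decrease with $m$. So there is an $m_0$ such that they equal one nonzero subspace $U$ for all $m\geq m_0$. We may assume that $m_0\geq n_0$, where $n_0$ is the index in the definition of stability. Choose a basis $F_{m_0+i_1},\dots,F_{m_0+i_r}$ of $U$, with $0\leq i_1<\cdots<i_r=L$.

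For $n\geq m_0$, the $r$-dimensional space $j(T_n)\cdot U$ contains the elements
\begin{equation}\label{window}
j(T_n)\cdot F_{n+i}=F(T_{n+i}T_n^{-1}Y),\qquad i=i_1,\dots,i_r.
\end{equation}
Their coordinates are fixed polynomials in $x$ and $a_n,b_n,\dots,a_{n+L},b_{n+L}$. In particular, their degrees in $x$ are bounded independently of $n$. For $n=m_0$ they are linearly independent. So some coefficient, with respect to $x$, of some $r\times r$ minor is a polynomial $R(a_n,b_n,\dots,a_{n+L},b_{n+L})$ that does not vanish at $n=m_0$.

By stability, $R$ is nonzero for infinitely many $n$. For these $n\geq m_0$, the elements \eqref{window} form a basis of $j(T_n)\cdot U$ of bounded degree. Proposition \ref{key} now gives (a).
\end{proof}

\section{Applications to Jacobi matrices}

We deduce Theorem \ref{stationary} from Proposition \ref{key}, and then give a test that excludes the Riccati alternative.

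\begin{proof}[Proof of Theorem \ref{stationary}]
Let $\Omega$ be the space of sequences $c=(a_{n+1},b_n)_{n\geq0}$, with the shift $\tau$ and the completion of the given invariant probability measure. Then $S_n(c)=S(\tau^nc)$. Fix $\rho$ and $d$, let $\xi$ be a differential indeterminate over $\kh$, and put
$$U(c)=\{F\in W: F(S(c)\xi,\xi)=0\}.$$
The elements of $U(c)$ have the common zero $(S(c),1)$. We have $T_n(S\xi,\xi)^T=(a_nS_n\xi_n,\xi_n)^T$, where $\xi_n=Q_{n-1}\xi$ is again a differential indeterminate. Hence
$$j(T_n)\cdot U(c)=\diag(a_n,1)\cdot U(\tau^nc).$$
A constant matrix does not change degrees.

Let $\Omega(\rho,d,h)$ be the set of $c$ for which $U(c)$ is nonzero and has degree at most $h$. We check that this set is measurable. Let $\Omega_{r,h}$ be the set of $c$ for which $U(c)$ contains $r$ independent polynomial vectors of degree at most $h$. It is the projection of a Borel set, and so is measurable for the completed measure. The set $\Omega(\rho,d,h)$ is the union over $r\geq1$ of the sets $\Omega_{r,h}\setminus\bigcup_{h^*}\Omega_{r+1,h^*}$.

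By the Poincar\'e recurrence theorem, almost every $c\in\Omega(\rho,d,h)$ returns to this set infinitely often. For such $c$, Proposition \ref{key} shows that $S(c)$ satisfies a Riccati equation. Finally, suppose that $S(c)$ is a zero of a nonzero differential polynomial. Substituting $y_1/y_2$ and clearing denominators shows that $c$ lies in one of the countably many sets $\Omega(\rho,d,h)$.
\end{proof}

\begin{lemma}\label{support}
If the orthogonal polynomials of a compactly supported probability measure $\mu$ on $\R$ are Laguerre--Hahn, then the support of $\mu$ either is countable or contains an interval.
\end{lemma}
\begin{proof}
The series $S$ is the expansion at infinity of $\int(x-s)^{-1}d\mu(s)$, so this function satisfies \eqref{riccati} in the upper half-plane. Take a disc centred on the real axis in which $A$ has no zero. On its upper half, let $w$ be a nonzero solution of $Aw'=-BSw$. Then $A(Sw)'=C\,Sw+Dw$. So the pair $(Sw,w)$ solves a linear system that is holomorphic in the whole disc, and $S$ continues meromorphically to the disc.

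It follows that $S$ continues analytically across $\R$ outside a closed countable set. By the Stieltjes inversion formula, $\mu$ has a real analytic density outside that set. If the density vanishes identically, the support is countable. Otherwise the support contains an interval.
\end{proof}

\begin{example}\label{mathieu}
Let $a_n=1$ and $b_n=2\beta\cos(2\pi(n\alpha+\phi))$, with $\beta\in\R\setminus\{0\}$ and $\alpha$ irrational. The $P_n$ are the characteristic polynomials of the finite sections of the almost Mathieu operator, and $S$ is, up to sign, its half-line Weyl function. The support of the orthogonality measure is the union of the spectrum of the whole-line operator and a countable set. By the theorem of Avila and Jitomirskaya \cite{AJ09}, that spectrum is a Cantor set. So, by Lemma \ref{support}, the sequence is never Laguerre--Hahn.

The recurrence is stable by Lemma \ref{stable-examples}(i). Theorem \ref{characterization} therefore shows that, for every phase $\phi$, the polynomials $P_n$ satisfy no common algebraic differential equation. Theorem \ref{stationary} shows that $S$ is differentially transcendental for almost every $\phi$.
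\end{example}

\end{document}
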